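\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\delbar}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ham}{\mathrm{Ham}^0_c(T^*S)}
\newcommand{\Symp}{\mathrm{Symp}^0(T^*S)}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

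\begin{document}

\title{Logarithms of Higher Diffeomorphisms and\\ Canonical Maps to Hitchin Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nolte's theorem that the Fock-Thomas space $\cT^n(S)$ of a closed surface of genus at least $2$ is canonically a vector bundle over Teichm\"uller space, that this bundle embeds in the tangent bundle of the $\PSL(n,\bbR)$ Hitchin component along the Fuchsian locus, and that $\cT^3(S)$ is canonically diffeomorphic to the $\SL(3,\bbR)$ Hitchin component. All of these maps are equivariant under the mapping class group. In place of the structure theory of higher diffeomorphism groups, we take the logarithm of a single symplectomorphism and expand its exponential to leading order modulo the higher complex structure.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\ge2$. The Hitchin component $\Hit(S,\PSL(n,\bbR))$ consists of the conjugacy classes of representations $\pi_1(S)\to\PSL(n,\bbR)$ that can be deformed into the Fuchsian locus $\cF^n(S)$. This locus is the copy of the Teichm\"uller space $\cT(S)$ obtained from the irreducible representation of $\PSL(2,\bbR)$. Hitchin \cite{Hit92} proved that the component is a cell. His coordinates depend on a complex structure on $S$, and so hide the action of the mapping class group $\Mod(S)$.

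Seeking a description free of this choice, Fock and Thomas \cite{FT} introduced the space $\bbM^n(S)$ of $n$-complex structures. Let $\Ham$ be the group of time-one maps of compactly supported, time-dependent Hamiltonian flows on $T^*S$ that preserve the zero section at all times. This group acts on $\bbM^n(S)$, and the quotient $\cT^n(S)$ is the \emph{degree-$n$ Fock-Thomas space}. Fock and Thomas conjectured that it is canonically the Hitchin component. Our purpose is to give a simpler proof of the following result in that direction.

\begin{theorem}[Nolte {\cite[Theorem 1.1]{Nol}}]\label{main}
\leavevmode
\begin{enumerate}[label=(\alph*).]
\item The spaces $\cT^3(S)$ and $\Hit(S,\SL(3,\bbR))$ are identified by a canonical $\Mod(S)$-equivariant diffeomorphism.
\item Let $n\ge3$. Then $\cT^n(S)$ is naturally a vector bundle over $\cT(S)$, and a canonical $\Mod(S)$-equivariant bundle isomorphism identifies it with a sub-bundle $\mathcal L^n(S)$ of $T\Hit(S,\PSL(n,\bbR))|_{\cF^n(S)}$.
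\end{enumerate}
\end{theorem}

Here ``canonical'' means that the maps are defined on $\bbM^n(S)$ without reference data, by a construction that commutes with all orientation-preserving diffeomorphisms of $S$. They are the same maps as in \cite{Nol}.

The heart of the theorem is that every orbit contains a \emph{harmonic} $n$-complex structure, unique up to isotopy. Uniqueness is the hard part, because the action is not free: a symplectomorphism may move the low-order terms of other structures while fixing those of a given one. In \cite[\S7]{Nol} this is handled by filtering the group, proving that each step of the filtration is connected, averaging time-dependent Hamiltonians, and factoring group elements into autonomous flows. A Realization Lemma then modifies a flow along its trajectory by nested inductions. A remark in \cite[\S8]{Nol} sketches another route, conditional on knowing beforehand that $\cT^n(S)$ is a manifold of the expected dimension.

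We replace this analysis with two observations, neither of which needs an induction.
\begin{enumerate}
\item A symplectomorphism that fixes the zero section pointwise acts unipotently on Taylor series. Its logarithm is therefore $\ad_H=\{H,\cdot\}$ for a single formal Hamiltonian $H$ (Lemma \ref{log}).
\item An $n$-complex structure is an ideal $I$, and $e^{\ad_s}$ preserves it for every \emph{complex-valued} $s\in I$ of order at least $2$. Splitting such an $s$ off $H$ shows that the first change $e^{\ad_H}$ makes to $I$ is $\delbar w$, where $w$ is the leading term of $H$ modulo $I$ (Lemma \ref{key}).
\end{enumerate}
A nonzero $\delbar w$ is never harmonic, and uniqueness follows.

Several ingredients are borrowed. The coordinates on $\bbM^n(S)$, the notion of harmonicity, the existence argument in Theorem \ref{harmonic}, and the passage to Hitchin components are Nolte's. So is the idea of representing group elements by autonomous Hamiltonians. The identity $\{I,I\}\subset I$ and the infinitesimal form of Lemma \ref{key} are due to Fock and Thomas. Taking logarithms of unipotent automorphisms is a classical device in normal form theory \cite{Tak,BC}, and our uniqueness argument resembles the usual proof in deformation theory that a gauge action is free when $H^0=0$ (compare \cite{GM}). The contribution here is the direct proof of Lemma \ref{key} for the full exponential, and its combination with the logarithm. As in \cite{Nol}, we quote standard Hodge and Teichm\"uller theory, Hitchin's parametrization, and the Labourie-Loftin theorem. None of these concerns higher complex structures.

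Kydonakis, Reid and Thomas \cite{KRT} approach the Fock-Thomas conjecture through gauge theory. Using Nolte's harmonic representatives, they map a neighborhood of $\cT(S)$ in $\cT^n(S)$ to the Hitchin component. Chatzimarkou \cite{Cha} has recently announced a counterexample to their global flatness conjecture. We do not address the Fock-Thomas conjecture for $n\ge4$.

\subsection{Outline of the Paper}

Section \ref{sec-series} recalls the definitions. Section \ref{sec-exp} proves the two observations above, and Section \ref{sec-harmonic} deduces the vector bundle structure on $\cT^n(S)$. Section \ref{sec-hitchin} finishes the proof of Theorem \ref{main}.

Spaces of smooth sections carry the $C^\infty$ topology, and $\cT^n(S)$ carries the quotient topology. We call a map between such spaces \emph{smooth} if it is continuous and sends smooth finite-dimensional families to smooth families. Throughout, $n\ge3$.

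\section{Higher Complex Structures via Taylor Series}\label{sec-series}

Identify $S$ with the zero section $Z\subset T^*S$. Sections of the symmetric power $\mathcal S^j(T^\bbC S)$ are the complex-valued functions on $T^*S$ that are homogeneous polynomials of degree $j$ on fibers. Taylor series along $Z$ thus form the algebra
\[
\cA=\prod_{j\ge0}\Gamma\big(\mathcal S^j(T^\bbC S)\big).
\]
Let $\fm^j$ be the ideal of series with no terms of degree less than $j$, and put $\fm=\fm^1$. We use the same notation for series over open subsets of $S$.

A complex coordinate $z$ gives fiberwise linear functions $p=\partial_z$ and $\bar p=\partial_{\bar z}$. In these coordinates the Poisson bracket of the canonical symplectic form $\omega$ is
\[
\ad_ab=\{a,b\}=a_zb_p+a_{\bar z}b_{\bar p}-a_pb_z-a_{\bar p}b_{\bar z}.
\]
The bracket is homogeneous of degree $-1$, so
\begin{equation}\label{order}
\{\fm^i,\fm^j\}\subset\fm^{i+j-1}.
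\end{equation}

Fock and Thomas define an $n$-complex structure as a smooth field of codimension-$n$ ideals $I_x$ of polynomials on $T_x^{*\bbC}S$, supported at the origin, with $I_x+\bar I_x$ maximal. We identify the field with the ideal $I\subset\cA$ of its sections. Of the two conjugate structures $I$ and $\bar I$, we keep the one compatible with the orientation of $S$. By \cite[Proposition 1]{FT}, the definition then reads as follows.

\begin{definition}\label{def}
An \emph{$n$-complex structure} is an ideal given locally by $I=\langle F\rangle+\fm^n$, where $F\in\fm$ and the linear term of $F$ spans $T^{0,1}\Sigma$ for a positively oriented complex structure $\Sigma=\Sigma(I)$ on $S$. These form the space $\bbM^n(S)$.
\end{definition}

Let $z$ be holomorphic for $\Sigma(I)$, and let $K$ be the canonical bundle of $\Sigma(I)$. Sections of $K^{-j}$ are then locally the multiples of $p^j$ by functions on $S$. Since $(p,F)$ is a system of formal coordinates on each fiber,
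\begin{equation}\label{split}
\cA=(I+\fm^{k+1})\oplus\bigoplus_{j=0}^{k}\Gamma(K^{-j})\qquad(0\le k\le n-1).
\end{equation}
Apply this to $\bar p\in I+\fm^2$ with $k=n-1$. We find that $I$ has a unique local generator modulo $\fm^n$ of the form
\[
\bar p+\mu,\qquad \mu=\mu_3p^2+\dots+\mu_np^{n-1}.
\]
The coefficient $\mu_k$ is, up to sign, the projection $\bar K^{-1}\to K^{1-k}$ given by \eqref{split}. It is therefore a global section of $K^{1-k}\bar K$. The tuple $(\Sigma,\mu_3,\dots,\mu_n)$ determines $I$, and every such tuple occurs. These are the \emph{natural coordinates} of \cite[\S6]{Nol}.

Let $\Symp$ be the group of symplectomorphisms $\varphi$ of $T^*S$ that restrict to an orientation-preserving diffeomorphism $f_\varphi$ of $Z$. Pullback by $\varphi$ is an automorphism of $\cA$ that respects the product, the bracket, conjugation, and each $\fm^j$. Two kinds of elements will matter.

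The first kind is the cotangent lift $f^\#\alpha=\alpha\circ(Df)^{-1}$ of $f\in\Diff^+(S)$. It acts on $\cA$ by the usual pullback of tensors. So it sends $I=(\Sigma,\mu_3,\dots,\mu_n)$ to
\[
f^*I=(f^*\Sigma,f^*\mu_3,\dots,f^*\mu_n).
\]

The second kind lies in the normal subgroup $N\subset\Symp$ of maps that fix $Z$ pointwise. The form $\omega$ identifies the normal bundle of the Lagrangian $Z$ with $T^*Z$, so any $\psi\in N$ acts trivially on this normal bundle. Thus $\psi^*$ is the identity on $\cA/\fm$ and on $\fm/\fm^2$. By multiplicativity,
\begin{equation}\label{unipotent}
(\psi^*-1)\,\fm^j\subset\fm^{j+1}\qquad(j\ge0).
\end{equation}
In particular, $\psi^*I$ satisfies Definition \ref{def} with the same $\Sigma$ as $I$.

Every $\varphi\in\Symp$ factors as $\psi\circ f_\varphi^\#$ with $\psi\in N$, so the whole group acts on $\bbM^n(S)$. We set $\cT^n(S)=\bbM^n(S)/\Ham$. The mapping class group acts on this quotient by $[I][f]=[f^*I]$. This is well defined by Lemma \ref{flows}(b) below and the fact that lifts normalize $\Ham$.

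\section{Higher Diffeomorphisms as Exponentials}\label{sec-exp}

Let $H\in\fm^2$ be real or complex. By \eqref{order}, the derivation $\ad_H$ maps $\fm^j$ into $\fm^{j+1}$. So $e^{\ad_H}$ is a finite sum in each degree, and is an automorphism of $\cA$ satisfying \eqref{unipotent}. It therefore acts on $\bbM^n(S)$ and preserves $\Sigma$. We first relate these operators to symplectomorphisms.

\begin{lemma}\label{flows}
\leavevmode
\begin{enumerate}[label=(\alph*).]
\item If $H\in\fm^2$ is real and has finitely many terms, then $e^{\ad_H}=\psi^*$ for some $\psi\in N\cap\Ham$.
\item If $f\in\Diff_0(S)$, then $f^\#$ agrees near $Z$ with an element of $\Ham$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut $H$ off away from $Z$ and let $\psi_t$ be the flow of the vector field $\{H,\cdot\}$. It fixes $Z$ pointwise, because $dH=0$ there. For $a\in\cA$ we have $\frac{d^r}{dt^r}\psi_t^*a=\psi_t^*\ad_H^ra\in\fm^r$. Taylor's formula in $t$ gives $\psi_1^*=e^{\ad_H}$.

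For (b), join the identity to $f$ by the flow $f_t$ of a time-dependent vector field $X_t$. Then $f_t^\#$ is the Hamiltonian flow of $X_t$, viewed as a fiberwise linear function. Cut this function off away from $Z$.
\end{proof}

\begin{lemma}[Logarithm]\label{log}
For every $\psi\in N$ there is a real $H\in\fm^2$ with $\psi^*=e^{\ad_H}$.
\end{lemma}

\begin{proof}
By \eqref{unipotent}, the series
\[
\delta=\log\psi^*=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}(\psi^*-1)^r
\]
is finite in each degree. It defines a real operator with $\delta\fm^j\subset\fm^{j+1}$ and $e^\delta=\psi^*$. Let $\star$ denote either the product or the bracket. The identity
\[
e^{t\delta}(a\star b)=e^{t\delta}a\star e^{t\delta}b
\]
holds for all integers $t$. In each degree both sides are polynomial in $t$, so it holds for all real $t$. Differentiating at $t=0$ shows that $\delta$ is a derivation of $\star$.

Write $\delta=\sum_{j\ge1}\delta_j$, where $\delta_j$ raises degrees by exactly $j$. Both operations are homogeneous, so each $\delta_j$ is a derivation of both. As a derivation of the product of fiberwise polynomial functions, $\delta_j$ is a vector field on $T^*S$. As a derivation of the bracket, it preserves $\omega$. Hence the one-form $\alpha_j=\omega(\cdot,\delta_j)$ is closed.

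Let $E$ be the Euler vector field of the fibers. From $L_E\omega=\omega$ and $[E,\delta_j]=j\delta_j$ we get $L_E\alpha_j=(j+1)\alpha_j$. Cartan's formula then gives $\alpha_j=dH_{j+1}$, where $H_{j+1}=\alpha_j(E)/(j+1)$ is a real homogeneous polynomial of degree $j+1$. This says that $\delta_j=\ad_{H_{j+1}}$. Take $H=\sum_{j\ge1}H_{j+1}$.
\end{proof}

The next lemma is the only computation we need. Its point is that $H$ has to vanish to high order only \emph{modulo $I$}.

\begin{lemma}[Leading Term]\label{key}
Let $I=(\Sigma,\mu_3,\dots,\mu_n)$, let $H\in\fm^2$, and write $I'=e^{\ad_H}I=(\Sigma,\mu_3',\dots,\mu_n')$.
\begin{enumerate}[label=(\alph*).]
\item If $H\in I$, then $I'=I$.
\item Suppose that $H\equiv w\pmod{I+\fm^{k+1}}$, where $2\le k\le n-1$ and $w\in\Gamma(K^{-k})$. Then
\[
\mu_j'=\mu_j\quad(3\le j\le k),\qquad\mu_{k+1}'=\mu_{k+1}+\delbar w.
\]
\end{enumerate}
\end{lemma}

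\begin{proof}
Both statements are local. Write $I=\langle F\rangle+\fm^n$. The Leibniz rule and $\{F,F\}=0$ give $\{aF,bF\}\in\langle F\rangle$, and \eqref{order} gives $\{\fm,\fm^n\}\subset\fm^n$. Hence $\{I,I\}\subset I$. So for $H\in I$ both $e^{\ad_H}$ and its inverse map $I$ into itself, which proves (a).

For (b), write $H=s+u$ with $s\in I$ and $u\in w+\fm^{k+1}$. Then $u\in\fm^k$ and $s=H-u\in\fm^2$. So $\ad_s$ raises the order of vanishing by at least $1$, and $\ad_u$ raises it by at least $k-1$. Expand $e^{\ad_s+\ad_u}$ as a sum of words in these two operators. The words without $\ad_u$ add up to $e^{\ad_s}$. Every word of length at least $2$ that contains $\ad_u$ maps $\fm$ into $\fm^{k+1}$. Therefore
\[
e^{\ad_H}a\equiv e^{\ad_s}a+\{u,a\}\pmod{\fm^{k+1}}\qquad(a\in\fm).
\]
Take $a=e^{-\ad_s}(\bar p+\mu)$, which lies in $I$ by (a). Since $a\equiv\bar p\pmod{\fm^2}$, we have $\{u,a\}\equiv\{w,\bar p\}=w_{\bar z}\pmod{\fm^{k+1}}$. So the element $e^{\ad_H}a$ of $I'$ is congruent to $\bar p+\mu+w_{\bar z}$ modulo $\fm^{k+1}$. Subtracting $\bar p+\mu'\in I'$ gives
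\[
\mu+w_{\bar z}-\mu'\in I'+\fm^{k+1}.
\]
The left side is a polynomial in $p$ alone. By \eqref{split} for $I'$, its terms of degree at most $k$ vanish.
\end{proof}

\section{Harmonic Representatives}\label{sec-harmonic}

Let $g_\Sigma$ be the hyperbolic metric of $\Sigma$. It depends smoothly on $\Sigma$ \cite{Tro}.

\begin{definition}[\cite{Nol}]
A section $\nu\in\Gamma(K^{-k}\bar K)$ is \emph{harmonic} if the section $\bar\nu g_\Sigma^{k}$ of $K^{k+1}$ is holomorphic. An $n$-complex structure is \emph{harmonic} if $\mu_3,\dots,\mu_n$ all are.
\end{definition}

\begin{lemma}\label{hodge}
For $k\ge1$, every $\eta\in\Gamma(K^{-k}\bar K)$ equals $\nu+\delbar w$ for exactly one harmonic $\nu$ and one $w\in\Gamma(K^{-k})$. The section $w$ depends smoothly on $(\Sigma,\eta)$.
\end{lemma}

\begin{proof}
The $L^2$ product is $\langle\delbar w,\nu\rangle=\int_\Sigma(\delbar w)\,\bar\nu g_\Sigma^k$, so by Stokes' theorem $\nu$ is harmonic exactly when $\delbar^*\nu=0$. The bundle $K^{-k}$ has negative degree, so $\delbar$ is injective on its sections. The self-adjoint elliptic operator $\delbar^*\delbar$ is therefore invertible, and the unique solution is $w=(\delbar^*\delbar)^{-1}\delbar^*\eta$. Inverses of invertible elliptic operators depend smoothly on their coefficients.
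\end{proof}

\begin{theorem}\label{harmonic}
The $N$-orbit of any $I\in\bbM^n(S)$ contains exactly one harmonic structure $R(I)$. It lies in the $\Ham$-orbit of $I$ and depends smoothly on $I$.
\end{theorem}

\begin{proof}
We begin with uniqueness. Suppose that $I$ and $I'=\psi^*I$ are both harmonic, where $\psi\in N$. By Lemma \ref{log}, $I'=e^{\ad_H}I$ for some $H\in\fm^2$. By \eqref{split},
\[
H\equiv w_2+\dots+w_{n-1}\pmod I,\qquad w_j\in\Gamma(K^{-j}).
\]
If $w_k$ were the first nonzero term, Lemma \ref{key}(b) would show that $\delbar w_k=\mu_{k+1}'-\mu_{k+1}$ is harmonic. This contradicts uniqueness in Lemma \ref{hodge}. So $H\in I$, and $I'=I$ by Lemma \ref{key}(a).

For existence, perform the following step for $k=2,\dots,n-1$ in turn. Write $\mu_{k+1}=\nu+\delbar w$ as in Lemma \ref{hodge}, put $H=-(w+\bar w)$, and replace $I$ by $e^{\ad_H}I$. The term $\bar w$ is a multiple of $\bar p^k$, and $\bar p^k\equiv(-\mu)^k\pmod I$ with $(-\mu)^k\in\fm^{2k}\subset\fm^{k+1}$. So $H\equiv-w\pmod{I+\fm^{k+1}}$. By Lemma \ref{key}(b), the step replaces $\mu_{k+1}$ by $\nu$ and leaves the earlier coordinates unchanged. The final structure is therefore harmonic.

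Each step is realized by an element of $N\cap\Ham$, by Lemma \ref{flows}(a). Each step is also smooth in $I$, since $w$ is, and since modulo $\fm^n$ the operator $e^{\ad_H}$ is a finite sum of iterated brackets with $H$.
\end{proof}

Let $\cQ^n(S)$ be the quotient by $\Diff_0(S)$ of the space of tuples $(\Sigma,q_3,\dots,q_n)$ with $q_k\in H^0(\Sigma,K^k)$. It is classical that $\cQ^n(S)$ is a smooth vector bundle over $\cT(S)$ on which $\Mod(S)$ acts by bundle automorphisms, and that the quotient map is smooth and has smooth local sections \cite{Bers,EE,Tro}. Writing $R(I)=(\Sigma,\nu_3,\dots,\nu_n)$, define
\[
\Phi:\bbM^n(S)\to\cQ^n(S),\qquad\Phi(I)=\big[\Sigma,\ \bar\nu_3g_\Sigma^2,\ \dots,\ \bar\nu_ng_\Sigma^{n-1}\big].
\]

\begin{theorem}\label{bundle}
The map $\Phi$ induces a $\Mod(S)$-equivariant homeomorphism $\cT^n(S)\to\cQ^n(S)$ that covers the identity of $\cT(S)$. It is a diffeomorphism for the unique manifold structure on $\cT^n(S)$ that makes $\bbM^n(S)\to\cT^n(S)$ a smooth map with smooth local sections.
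\end{theorem}

\begin{proof}
Lifts $f^\#$ normalize $N$ and preserve harmonicity, so uniqueness in Theorem \ref{harmonic} gives $R(f^*I)=f^*R(I)$. Since $R$ is constant on $N$-orbits,
\begin{equation}\label{natural}
R(\varphi^*I)=f_\varphi^*R(I)\qquad(\varphi\in\Symp).
\end{equation}
If $\varphi\in\Ham$, then $f_\varphi\in\Diff_0(S)$, so $\Phi$ is constant on $\Ham$-orbits. Conversely, if $\Phi(I)=\Phi(I')$, then $R(I')=f^*R(I)$ for some $f\in\Diff_0(S)$. By Theorem \ref{harmonic} and Lemma \ref{flows}(b), the structures $I$, $R(I)$, $R(I')$ and $I'$ then lie in one orbit. So the fibers of $\Phi$ are exactly the orbits. Equivariance follows from \eqref{natural}.

The map $\Phi$ is smooth because $R$ is. It has smooth local sections near every point of $\cQ^n(S)$: choose representatives $(\Sigma,q_3,\dots,q_n)$ smoothly, and take the harmonic structure with $\mu_k=\bar q_kg_\Sigma^{1-k}$. Hence the induced map is a homeomorphism, and it gives $\cT^n(S)$ a manifold structure as described. Between any two such structures, the identity is locally a smooth section followed by a smooth projection, so the two agree.
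\end{proof}

The following by-product is not needed for Theorem \ref{main}. It shows that there are no exotic degree-$n$ mapping classes in the sense of \cite[\S4]{Nol}, where their existence is recorded as a question of Thomas.

\begin{corollary}
If $\varphi\in\Symp$ and $f_\varphi\in\Diff_0(S)$, then some element of $\Ham$ agrees with $\varphi$ on $Z$ and has the same action on $\bbM^n(S)$.
\end{corollary}

\begin{proof}
Write $\varphi=\psi\circ f_\varphi^\#$ with $\psi\in N$ and $\psi^*=e^{\ad_H}$, where $H$ is real. By \eqref{order}, deleting the terms of $H$ of degree at least $n$ does not change the action on $\fm/\fm^n$, and hence on $\bbM^n(S)$. Now apply both parts of Lemma \ref{flows}.
\end{proof}

\section{Passage to Hitchin Components}\label{sec-hitchin}

We conclude as in \cite[\S9]{Nol}, using two known theorems.

\begin{theorem}[Hitchin \cite{Hit87,Hit92}]\label{hitchin}
For each complex structure $\Sigma$ on $S$, solving the self-duality equations gives a diffeomorphism
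\[
\rho_\Sigma:\bigoplus_{k=2}^nH^0(\Sigma,K^k)\to\Hit(S,\PSL(n,\bbR)).
\]
It maps $H^0(\Sigma,K^2)$ onto $\cF^n(S)$, and maps $0$ to the Fuchsian representation that uniformizes $\Sigma$.
\end{theorem}

This construction is natural under $\Diff^+(S)$. It is also smooth in $\Sigma$, by the implicit function theorem, since the equation for the harmonic metric of a stable Higgs bundle is elliptic with invertible linearization. One thus obtains Labourie's smooth $\Mod(S)$-equivariant map \cite{Lab08}
\[
\Psi:\cQ^n(S)\to\Hit(S,\PSL(n,\bbR)),\qquad\Psi[\Sigma,q_3,\dots,q_n]=\rho_\Sigma(0,q_3,\dots,q_n).
\]

\begin{theorem}[Labourie \cite{Lab07}, Loftin \cite{Lof}; see {\cite[\S1.2]{Lab17}}]\label{LL}
For $n=3$, the map $\Psi$ is a diffeomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Use Theorem \ref{bundle} to identify $\cT^n(S)$ equivariantly with $\cQ^n(S)$. This gives the vector bundle structure in (b). Since $\PSL(3,\bbR)=\SL(3,\bbR)$, statement (a) is now Theorem \ref{LL}.

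For the rest of (b), differentiate $\Psi$ along the fibers at the zero section:
\[
\dot\Psi[\Sigma,q]=\frac{d}{dt}\Big|_{t=0}\Psi[\Sigma,tq]=(D\rho_\Sigma)_0(0,q),\qquad q=(q_3,\dots,q_n).
\]
This is a smooth, equivariant, fiberwise linear map from $\cQ^n(S)$ to $T\Hit(S,\PSL(n,\bbR))|_{\cF^n(S)}$. It covers the uniformization diffeomorphism $\cT(S)\to\cF^n(S)$. By Theorem \ref{hitchin}, it is injective on each fiber, with image complementary to $T\cF^n(S)$. Its image $\mathcal L^n(S)$ is therefore a sub-bundle, and $\dot\Psi$ is the required isomorphism onto it.
\end{proof}

\end{document}
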